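# The González-Díaz–Real formula by coning off a vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Díaz and Real expressed the maps $AW(t\,SHI)^n$, which give the cup-$n$ products and the Steenrod squares, as explicit signed sums of face operators. We give a short proof over any commutative ring, with all signs. An operator calculation gives a two-term recursion, and the formula follows by splitting the subsets of $\{0,\dots,m\}$ according to whether they contain $0$. No analysis of which shuffles survive in the composite is needed. The four-part sign of the original statement is the sign of a single permutation.

## 1. The theorem

Let $N(X)$ denote the normalized chains of a simplicial set $X$ over a commutative ring, so that degenerate simplices are zero. Write $|x|$ for the dimension of a simplex, and put
$$t(a,b)=(b,a),\qquad T(x\otimes y)=(-1)^{|x||y|}\,y\otimes x .$$

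A shuffle $(\alpha,\beta)\vdash(p,q)$ is a partition of $\{0,\dots,p+q-1\}$ into sets $\alpha_1<\dots<\alpha_p$ and $\beta_1<\dots<\beta_q$. Its signature $\operatorname{sig}(\alpha,\beta)=\sum_i(\alpha_i-i+1)$ counts the pairs with $\beta_j<\alpha_i$. Put $s_{\alpha+r}=s_{\alpha_p+r}\cdots s_{\alpha_1+r}$.

The Eilenberg–Zilber contraction from $N(X\times Y)$ onto $N(X)\otimes N(Y)$ consists of three natural maps $AW$, $\nabla=EML$ and $H=SHI$. For $|a|=|b|=k$ they are

$$AW(a,b)=\sum_{i=0}^k\partial_{i+1}\cdots\partial_k a\otimes\partial_0\cdots\partial_{i-1}b,$$

$$\nabla(x\otimes y)=\sum_{(\alpha,\beta)\vdash(|x|,|y|)}(-1)^{\operatorname{sig}(\alpha,\beta)}(s_\beta x,\ s_\alpha y),$$

$$H(a,b)=\sum_{\substack{p,q\ge0,\ p+q<k\\(\alpha,\beta)\vdash(p+1,q)}}(-1)^{r-1+\operatorname{sig}(\alpha,\beta)}\big(s_{\beta+r}s_{r-1}\partial_{k-q+1}\cdots\partial_k a,\ \ s_{\alpha+r}\partial_r\cdots\partial_{k-q-1}b\big),$$

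where $r=k-p-q$. These are the conventions of [GR99]. The maps are due to Eilenberg and Mac Lane, and the closed form of $H$ to Rubio and Morace (see [Fr, §3]).

Apart from the definitions, we use only
$$AW\,\nabla=1,\qquad H\nabla=0,\qquad t\nabla=\nabla T.\tag{1}$$
The first two identities are among the axioms of a contraction, and the third is the commutativity of the shuffle product. All three are classical. The appendix reproves them in a few lines.

Let $I=\{i_0<\dots<i_n\}\subseteq\{0,\dots,m\}$, and set $i_{-1}=0$, $i_{n+1}=m$. The set $I$ cuts $[0,m]$ into the integer intervals $[i_{k-1},i_k]$, $0\le k\le n+1$. Distribute these alternately between two faces of the standard simplex $\Delta^m$:
$$U_I=[0,i_0]\cup[i_1,i_2]\cup\cdots,\qquad V_I=[i_0,i_1]\cup[i_2,i_3]\cup\cdots .$$
The corresponding faces of an $m$-simplex $a$ are
$$a(U_I)=\partial_{i_0+1}\cdots\partial_{i_1-1}\,\partial_{i_2+1}\cdots\partial_{i_3-1}\cdots a,\qquad a(V_I)=\partial_0\cdots\partial_{i_0-1}\,\partial_{i_1+1}\cdots\partial_{i_2-1}\cdots a .$$
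The final run $\partial_{i_n+1}\cdots\partial_m$ occurs in the first expression if $n$ is even and in the second if $n$ is odd.

**Theorem** ([GR99, Theorem 3.1]). *Let $h_n=AW(tH)^n$. For $(a,b)\in X_m\times Y_m$, put $(a',b')=t^n(a,b)$. Then*
$$h_n(a,b)=\sum_{0\le i_0<\dots<i_n\le m}(-1)^{A+B+C+D}\ a'(U_I)\otimes b'(V_I),$$
*where*

- *$A=1$ if $n\equiv3,4,5,6\pmod 8$, and $A=0$ otherwise;*
- *$B=\sum_{r\text{ even}}i_r$ if $n\equiv1,2\pmod4$, and $B=\sum_{r\text{ odd}}i_r+nm$ if $n\equiv0,3\pmod 4$, with $0\le r\le n$;*
- *$C=\sum_{j=1}^{\lfloor n/2\rfloor}(i_{2j}+i_{2j-1})(i_{2j-1}+\dots+i_0)$;*
- *$D=(m+i_n)(i_n+\dots+i_0)$ if $n$ is odd, and $D=0$ if $n$ is even.*

In [GR99] one has $X=Y$, and the operators are written without their arguments. The interchange of $a$ and $b$ for odd $n$ is implicit there. It is necessary, since $h_1(a,b)=b\otimes a$ for $m=1$. The cup-$n$ products are the case $a=b$.

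## 2. Earlier proofs, and what is new

Formulas of this shape go back to Steenrod [St]. The maps $h_n$ were introduced by Real [Re].

- The proof in [GR99, §5] expands $h_n\circ tH$ over all shuffles. It decides which summands are degenerate in eleven cases for even $n$, and leaves odd $n$ as similar. A further induction checks the sign for each residue of $n$ modulo 4.
- The same authors streamlined this method with an interval notation and extended it to more factors [GR05, §3]. This is the simplest integral treatment I know. It still expands the composite, locates the surviving shuffles and reindexes them. It delivers the sign as an update rule, from which the closed form remains to be deduced.
- Medina-Mardones [MM, §9] identifies Real's construction with Steenrod's, up to isomorphism, by an axiomatic characterization. That result is over $\mathbb F_2$, so it does not give the signs.

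The new step here is Lemma 2. It shows, formally from (1) and the cone identities of Lemma 1, that the maps $h_n$ satisfy a two-term recursion containing neither $H$ nor $\nabla$. This replaces the whole shuffle analysis. We also identify $A$, $B$ and $C+D$ with the three kinds of inversions of one word, which replaces the sign induction by residues.

Several ingredients are borrowed. Identity (3) below is Eilenberg and Mac Lane's recursive definition of $H$ [EM, (2.13)], which we rederive from the closed form. Generating Steenrod's formulas by a cone recursion is the explicit form of the method of acyclic models; compare [Do] and [BM]. Permutation signs for interval formulas appear, in other conventions, in [St] and [BF].

## 3. Proof

Regard $a$ and $b$ as maps out of $\Delta^m$. The maps $AW$ and $H$ are natural in both variables, and $t\circ(a\times b)=(b\times a)\circ t$. It therefore suffices to treat $X=Y=\Delta^m$ and the simplex
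$$\delta=([0,m],[0,m]).$$

### Step 1. Cones

A simplex of $\Delta^m$ is a weakly increasing list of vertices. Let $c$ put the vertex $0$ in front of a list, and set $c(x,y)=(cx,cy)$. Then $s_{i+1}c=cs_i$, and $\partial_{i+1}c=c\partial_i$ in positive dimensions. In particular, $c$ acts on normalized chains. There it commutes with $t$ and kills every simplex that already begins with $0$, or with $(0,0)$ in the product.

**Lemma 1.** *On $N(\Delta^m\times\Delta^m)$ we have*
$$AW\,c(x,y)=(c\otimes1)\,AW(x,y)\quad\text{whenever $cy$ is degenerate},\tag{2}$$
$$Hc=-cH+c\,\nabla AW\,c.\tag{3}$$

*Proof.* Let $x_i\otimes y_i$, for $0\le i\le k$, be the terms of $AW(cx,cy)$. Those with $i\ge1$ add up to $(c\otimes1)AW(x,y)$, and $y_0=cy$. This proves (2).

Now consider $H(cx,cy)$. In a term with $r\ge2$, moving $c$ to the left lowers every operator index by one. This gives the term of $cH(x,y)$ with the same $p,q,\alpha,\beta$. The sign is opposite because $r$ drops by one. These terms therefore add up to $-cH(x,y)$.

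A term with $r=1$ has, for $i=p+1=k-q$, the form
$$(-1)^{\operatorname{sig}(\alpha,\beta)}(s_{\beta+1}cx_i,\ s_{\alpha+1}cy_i)=(-1)^{\operatorname{sig}(\alpha,\beta)}\,c(s_\beta x_i,\ s_\alpha y_i).$$
These terms add up to $\sum_{i\ge1}c\nabla(x_i\otimes y_i)$. The missing summand $c\nabla(x_0\otimes y_0)$ is zero, since $x_0$ and $y_0$ both begin with $0$. This proves (3). ∎

### Step 2. The recursion

**Lemma 2.** *Let $m,n\ge1$ and $\delta'=([1,m],[1,m])$. Then*
$$h_n\delta=(c\otimes1)\big((-1)^n\,h_n\delta'+T\,h_{n-1}\delta\big).\tag{4}$$

*Proof.* Put $S=tH$. By (1) and (3), we have $S\nabla=0$ and $Sc=-cS+c\nabla T\,AW\,c$. We claim that
$$S^n\delta=c\,w_n,\qquad\text{where}\quad w_n=(-1)^nS^n\delta'+\nabla T\,h_{n-1}\delta .$$
For $n=1$, apply the formula for $Sc$ to $\delta'$ and use $c\delta'=\delta$. If the claim holds for $n$, then
$$S^{n+1}\delta=Sc\,w_n=-c\,Sw_n+c\nabla T\,AW\,S^n\delta=c\big((-1)^{n+1}S^{n+1}\delta'+\nabla T\,h_n\delta\big),$$
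because $S\nabla=0$. This proves the claim.

Now apply $AW$. Every simplex of $\Delta^m$ of dimension $m+n$ is degenerate, so (2) gives $h_n\delta=(c\otimes1)AW\,w_n$. Since $AW\,\nabla=1$, this is (4). ∎

### Step 3. Solving the recursion

Take ordered letters $z_1<\dots<z_n<e_1<\dots<e_m$. Given $I$, let $E_k=e_{i_{k-1}+1}\cdots e_{i_k}$ for $0\le k\le n+1$; the words $E_0$ and $E_{n+1}$ may be empty. Form
$$W_I=(E_0\,z_1\,E_2\,z_3\,E_4\cdots)(E_1\,z_2\,E_3\,z_4\,E_5\cdots),$$
where $z_k$ stands between $E_{k-1}$ and $E_{k+1}$. This word is a permutation of all the letters.

Read $e_j$ as the step from $j-1$ to $j$, and $z_k$ as the jump from $i_{k-1}$ to $i_k$. The two brackets then list the successive edges of $U_I$ and of $V_I$. Their lengths are thus the dimensions $|U_I|$ and $|V_I|$.

We prove by induction on $m+n$ that
$$h_n\delta=\sum_I\operatorname{sgn}(W_I)\ U_I\otimes V_I,\tag{5}$$
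where $I$ runs over the $(n+1)$-element subsets of $[0,m]$. For $n=0$ this is the definition of $AW$. For $m=0<n$ both sides vanish. For $m,n\ge1$, insert the induction hypothesis into the two terms of (4).

*The first term gives the subsets with $0\notin I$.* By naturality, $h_n\delta'$ is the sum (5) formed on $[1,m]$, with letters $e_2,\dots,e_m$. Applying $c\otimes1$ extends the first interval $[1,i_0]$ to $[0,i_0]$, which gives $U_I\otimes V_I$. The word acquires the letter $e_1$ in front. This creates $n$ inversions, one with each $z_k$, and matches the factor $(-1)^n$.

*The second term gives the subsets with $0\in I$.* An $n$-element subset $J\subseteq[0,m]$ contributes
$$(-1)^{|U_J||V_J|}\operatorname{sgn}(W_J)\ cV_J\otimes U_J .$$
If $0\in J$, then $V_J$ begins with $0$ and this vanishes. Otherwise put $I=\{0\}\cup J$. Its intervals are $[0,0]$ followed by those of $J$, so $U_I=cV_J$ and $V_I=U_J$. To obtain $W_I$ from $W_J$, exchange the two brackets, rename each $z_k$ as $z_{k+1}$, and put the least letter $z_1$ in front. Only the exchange affects the sign, and it contributes $(-1)^{|U_J||V_J|}$.

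This proves (5).

### Step 4. Counting inversions

It remains to show that $W_I$ has $A+B+C+D$ inversions modulo 2. Put $\nu=\lceil n/2\rceil$. Unmarked congruences are modulo 2.

*Two letters $z$.* For $0\le j<\nu$, the letter $z_{2j+1}$ precedes the $j$ smaller letters $z_2,z_4,\dots,z_{2j}$. The total is $\binom\nu2$. This is odd exactly when $\nu\equiv2,3\pmod4$, that is, when $n\equiv3,4,5,6\pmod 8$. This gives $A$.

*Two letters $e$.* For $2\le2j\le n+1$, the word $E_{2j}$ precedes $E_1,E_3,\dots,E_{2j-1}$. The number of resulting inversions is congruent to
$$(i_{2j}+i_{2j-1})(i_{2j-1}+\dots+i_0).$$
The terms with $2j\le n$ give $C$. The term with $2j=n+1$, present for odd $n$, gives $D$.

*An $e$ before a $z$.* The number of letters $e$ preceding $z_k$ within its own bracket is $\equiv i_0+\dots+i_{k-1}$. Each of the $n-\nu$ letters $z$ in the second bracket is also preceded by all the letters $e$ of the first bracket, whose number is $\equiv i_0+\dots+i_n+nm$. The total is congruent to
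$$\sum_{r=0}^n(n-r)\,i_r+(n-\nu)\Big(\sum_{r=0}^n i_r+nm\Big)\equiv\sum_{r=0}^n(\nu+r)\,i_r+(\nu+1)\,nm .$$
Since $\nu$ is odd exactly when $n\equiv1,2\pmod4$, this gives $B$.

Hence $\operatorname{sgn}(W_I)=(-1)^{A+B+C+D}$, and (5) is the theorem. ∎

## Appendix. The classical identities (1)

We include these proofs to make the paper self-contained. They use only Lemma 1, which does not depend on (1).

The identity $t\nabla=\nabla T$ follows from $\operatorname{sig}(\alpha,\beta)+\operatorname{sig}(\beta,\alpha)=pq$.

For the other two, evaluate on $x\otimes y$ and induct on the total degree. Degree $0$ is trivial. By naturality, take $x=[0,p]$ and $y=[0,q]$ in a standard simplex. Sorting the shuffles according to whether $0\in\alpha$ or $0\in\beta$ gives
$$\nabla(x\otimes y)=c\nabla w,\qquad w=\partial_0x\otimes y+(-1)^p\,x\otimes\partial_0y,$$
where $\partial_0$ of a vertex is read as zero.

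If $p=0$, then $AW\,\nabla(x\otimes y)=x\otimes y$ directly from the definitions. If $p>0$, every $s_\alpha y$ is degenerate, so (2) and induction give
$$AW\,\nabla(x\otimes y)=(c\otimes1)w=x\otimes y .$$
Finally, (3) and induction give
$$H\nabla(x\otimes y)=-cH\nabla w+c\nabla AW\,\nabla(x\otimes y)=c\nabla(x\otimes y)=cc\nabla w=0 .\qquad∎$$
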